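# QUADRATIC DISTANCES ON PRIORS: A SECOND MOMENT METHOD FOR COMPOSITE HYPOTHESES

Claude

*Autonomous unpublished manuscript*

This work gives a general limit on the power of goodness-of-fit tests when the null hypothesis is composite. For a simple null, such limits come from the second moment formula of Ingster and Suslina. We extend that formula to the case in which both hypotheses are mixtures: the Pearson distance between two mixtures is at most a quadratic distance between their priors. The kernel is the normal kernel, rescaled to be doubly stochastic under the null prior. The inequality has constant one, holds in every dimension and requires no independence in either prior. It covers normal means, as well as independent sampling when the null densities have a common lower envelope. It yields an explicit minimax bound for arbitrary functionals, and it bounds the Kullback–Leibler distance between mixtures by a Sinkhorn divergence. For normal null priors, and for orbits of abelian groups, it is sharp up to a factor of four in sample size.

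**1. Introduction.** Lindsay, Markatou, Ray, Yang and Chen (2008) organized the theory of model assessment around the quadratic distances

$$d_K(F,G)=\iint K_G(s,t)\,d(F-G)(s)\,d(F-G)(t).$$

They found the null distribution of the resulting tests for composite parametric hypotheses, and they left the question of power open. The first part of that question is how much power any test can have.

For a simple null there is a standard tool. If $X\sim N(\theta,I)$, the null is $\theta=0$, and $P_F$ is the mixture generated by a prior $F$ on the alternatives, then

$$(1.1)\qquad 1+\chi^2(P_F,P_0)=\iint e^{\langle s,t\rangle}\,dF(s)\,dF(t).$$

This formula underlies the minimax theory of goodness of fit [Ingster and Suslina (2003)], including optimality results for kernel tests [Balasubramanian, Li and Yuan (2021)]. Its strength is that the data have been integrated out, whatever the dependence in $F$.

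When the null model has many parameters, no single null point captures the difficulty of the problem [see, e.g., Kania, Manole, Wasserman and Balakrishnan (2025)]. One needs a prior $G$ on the null as well. The mixture $P_G$ then appears in a denominator, and the calculation behind (1.1) breaks down. Sharp bounds have for this reason been largely confined to priors with independent coordinates. Han and Niles-Weed (2024) discuss the shortage of general methods.

The main result of this paper is that the second moment method survives as an inequality,

$$\chi^2(P_F,P_G)\le\iint K_G(s,t)\,d(F-G)(s)\,d(F-G)(t).$$

Here $K_G$ is the normal kernel, rescaled so that it integrates to one against $G$. When $G$ is a point mass we recover (1.1) exactly. The result is stated in Section 2 and proved in Section 3.

In applications the rescaling need not be computed. Section 4 shows that any two measures, one on each hypothesis, limit the power of every test through the angle between them. It also gives a single formula bounding the minimax risk of any functional. Bounds of the Le Cam, Assouad, Fano and moment matching types follow by substitution.

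Section 5 proves converses for two classes of priors and treats two examples with strong dependence. We do not prove a converse for arbitrary hypotheses; see Section 6.

1.1. *The formal setup.* Let $\{P_\theta:\theta\in\Theta\}$ be a model with null set $\Theta_0\subset\Theta$. All sets and functions are assumed measurable, jointly so where there are two arguments. We work in either of two settings, each with a squared distance $D$ on $\Theta$.

*The normal model.* Here $X=\theta+Z$, where $\theta$ lies in $\mathbb R^d$ or $\ell^2$ and $Z$ has independent standard normal coordinates. The set $\Theta_0$ is arbitrary, and $D(s,t)=\|s-t\|^2$. A sample of size $n$ is covered by replacing $\theta$ with $\sqrt n\,\theta$.

*The sampling model.* Here $X_1,\ldots,X_n$ are independent, and $X_i$ has density $f_{i,\theta}$ with respect to a measure $\mu_i$ on an arbitrary space. We choose functions $w_i>0$ such that $f_{i,\theta}\ge w_i$ for all $\theta\in\Theta_0$, and we use the Pearson-type distance

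$$D(s,t)=\sum_{i=1}^n\int\frac{(f_{i,s}-f_{i,t})^2}{w_i}\,d\mu_i.$$

We assume that $D$ is finite. The alternatives need not be bounded above or below.

In both settings the basic kernel is

$$K(s,t)=\exp\{-D(s,t)/2\}.$$

It is positive, and it is nonnegative definite (NND) because $D$ is a squared Hilbert distance. For finite signed measures write $K(\nu,\sigma)=\iint K(s,t)\,d\nu(s)\,d\sigma(t)$. For a prior $F$, let $P_F=\int P_\theta\,dF(\theta)$, with expectation $E_F$. The Pearson distance is $\chi^2(P,Q)=\int(dP/dQ-1)^2\,dQ$, taken as infinite unless $P\ll Q$. The affinity is $A(P,Q)=\int\sqrt{dP\,dQ}$.

**2. The central inequality.** In this section we construct the kernel and state the main theorem.

2.1. *Scaling the kernel.*

DEFINITION 1. Let $\nu$ be a finite positive measure with $K(\nu,\nu)=1$, and put $U(t)=\int K(s,t)\,d\nu(s)$. The *prior generated by* $\nu$ is the probability measure $dG=U\,d\nu$. The *$G$-scaled kernel* is

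$$K_G(s,t)=\frac{K(s,t)}{U(s)U(t)},\qquad s,t\in\Theta.$$

By construction $\int K_G(s,t)\,dG(s)=1$ for every $t\in\Theta$. Centering $K_G$ at $G$ therefore amounts to subtracting 1, and

$$d_{K_G}(F,G)=K_G(F,F)-1\in[0,\infty].$$

Usually one chooses $\nu$ and lets it determine $G$. One can also start from $G$, by the symmetric form of the scaling theorem of Sinkhorn (1964). The Appendix includes a proof for completeness.

PROPOSITION 1. *Every prior carried by a set on which $D$ is bounded is generated by some $\nu$ carried by the same set.*

2.2. *The bound.* Our main result is the following.

THEOREM 1. *In either model, let $G$ be generated by a measure on $\Theta_0$. Then, for every prior $F$ on $\Theta$,*

$$(2.1)\qquad \chi^2(P_F,P_G)\le d_{K_G}(F,G).$$

If $G=\delta_0$ in the normal model, then $K_G(s,t)=e^{\langle s,t\rangle}$ and (2.1) is an equality. Hence neither the leading constant nor the factor $1/2$ in the exponent of $K$ can be reduced.

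2.3. *Relationship to earlier work.* The usual treatment of a mixture in the denominator is to bound it below by Jensen's inequality and then expand in Hermite polynomials. This is the basis of moment matching [Lepski, Nemirovski and Spokoiny (1999), Cai and Low (2011), Wu and Yang (2020)] and of its tensor form [Bandeira, Niles-Weed and Rigollet (2020)]. For centered $G$ it costs a factor $\exp\{\int\|\theta\|^2dG/2\}$, so in high dimension it is ordinarily applied one coordinate at a time. The dimension-free comparisons of Lee and Ma (2026) also have constants that depend on the radius of the priors. There is no such factor in (2.1).

For dependent priors, Han and Niles-Weed (2024) obtain bounds for permutation mixtures with a product reference measure. Schramm and Wein (2022) and Rush, Skerman, Wein and Yang (2023) bound the performance of low-degree polynomials through recursively defined cumulants. Theorem 1 applies to all statistics and needs no product reference measure.

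The kernel $K_G$ is known in entropic optimal transport as the self-transport kernel [Feydy et al. (2019), Lavenant et al. (2024)]. Rigollet and Weed (2018) connect entropic transport to maximum likelihood deconvolution, and Liu and Zadik (2026) connect self-couplings to Bayesian estimation in their study of suprema of processes. To our knowledge, inequality (2.1) is new.

**3. The decomposition theorem.** The proof rests on a joint representation of the normal kernel and an arbitrary statistic.

3.1. *A joint representation.* Consider the normal model on $\mathbb R^d$. For a statistic $\phi$ with $E_\theta\phi^2<\infty$ for all $\theta$, put

$$m(t)=E\phi(t+Z),\qquad R(s,t)=E[\phi(s+Z)\phi(t+Z)].$$

THEOREM 2. *There are vectors $\psi_t$ and $\eta_t$ in a Hilbert space such that*

$$(3.1)\qquad\begin{aligned}\langle\psi_s,\psi_t\rangle&=K(s,t),\\ \langle\eta_s,\psi_t\rangle&=K(s,t)\,m(t),\\ \langle\eta_s,\eta_t\rangle&=K(s,t)\,R(s,t).\end{aligned}$$

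PROOF. Let $e_u=\exp\{\langle u,Z\rangle-\|u\|^2/2\}$, so that $E[e_ue_v]=e^{\langle u,v\rangle}$. Suppose first that $\phi$ is a finite sum

$$\phi(x)=\sum_kc_k\exp\{\langle a_k,x\rangle-\|a_k\|^2/2\}.$$

Then $\phi(s+Z)=\sum_kc_ke^{\langle a_k,s\rangle}e_{a_k}$, which gives

$$m(t)=\sum_kc_ke^{\langle a_k,t\rangle},\qquad R(s,t)=\sum_{k,l}c_kc_l\,e^{\langle a_k,s\rangle+\langle a_l,t\rangle+\langle a_k,a_l\rangle}.$$

Define the square integrable random variables

$$\psi_t=e^{-\|t\|^2/2}e_t,\qquad \eta_s=e^{-\|s\|^2/2}\sum_kc_k\,e_{s+a_k}.$$

The first two identities in (3.1) are immediate. For the third,

$$\langle\eta_s,\eta_t\rangle=K(s,t)\sum_{k,l}c_kc_l\,e^{\langle a_k,t\rangle+\langle a_l,s\rangle+\langle a_k,a_l\rangle},$$

and the sum becomes $R(s,t)$ when $k$ and $l$ are interchanged.

For general $\phi$, it is enough to show that the block matrix defined by the right sides of (3.1) is NND on every finite set $t_1,\ldots,t_r$. Finite sums of exponentials are dense in $L_2(\sum_iP_{t_i})$, by uniqueness of the Laplace transform. Each $m(t_i)$ and $R(t_i,t_j)$ is continuous in that norm. The matrix is therefore a limit of NND matrices. □

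In the language of Fock space, $\psi_s$ is a normalized reproducing kernel and $\eta_s$ is its product with the entire function $m$. The third identity is then a form of the isometry theorem of Newman and Shapiro (1966). What matters here is that the positive factor $K(s,t)$ appears in it.

3.2. *From the representation to the bound.*

LEMMA 1. *In either model, let $\nu$ be a finite positive measure on $\Theta_0$ and $\sigma$ a finite signed measure on $\Theta$. For every bounded statistic $\phi$,*

$$(3.2)\qquad\Big(\iint K(s,t)\,E_t\phi\;d\nu(s)\,d\sigma(t)\Big)^2\le K(\sigma,\sigma)\iint K(s,s')\,E_s\phi^2\,d\nu(s)\,d\nu(s').$$

PROOF. We treat the normal model on $\mathbb R^d$ here. The other cases are reduced to it in the Appendix.

Suppose that $\nu$ and $\sigma$ have finite support. By Theorem 2 and the Cauchy–Schwarz inequality, the left side of (3.2) is

$$\Big\langle\int\eta_s\,d\nu(s),\int\psi_t\,d\sigma(t)\Big\rangle^2\le K(\sigma,\sigma)\iint K(s,s')R(s,s')\,d\nu(s)\,d\nu(s').$$

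Now $R(s,s')\le(E_s\phi^2+E_{s'}\phi^2)/2$. The measure $K\,d\nu\,d\nu$ is positive and symmetric, so (3.2) follows.

For general measures, draw independent samples from the normalized versions of $\nu$ and $|\sigma|$, and attach the signs $d\sigma/d|\sigma|$ to the second sample. Apply the finite case to the empirical measures. All three integrands in (3.2) are bounded, so the three double averages converge in probability to the corresponding integrals. □

PROOF OF THEOREM 1. Take $d\sigma=\mathbb I[U>\varepsilon]\,dF/U$ in Lemma 1. The last integral in (3.2) equals $E_G\phi^2$, and $K(\sigma,\sigma)\le K_G(F,F)$ because $K$ is positive. Letting $\varepsilon\to0$, we obtain

$$(E_F\phi)^2\le K_G(F,F)\,E_G\phi^2$$

for all bounded $\phi$. If $K_G(F,F)$ is finite, this shows that $P_F\ll P_G$ and that $\int(dP_F/dP_G)^2\,dP_G\le K_G(F,F)$. □

**4. Using distances for lower bounds.** We now put the result into forms that involve only the unscaled kernel $K$.

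4.1. *Power under composite nulls.* Let $\Theta_1$ be the set of alternatives. For nonzero finite positive measures $\nu_0$ on $\Theta_0$ and $\nu_1$ on $\Theta_1$, define

$$(4.1)\qquad\rho=\frac{K(\nu_0,\nu_1)}{\sqrt{K(\nu_0,\nu_0)\,K(\nu_1,\nu_1)}}.$$

This is the cosine of the angle between the two measures. If both are normalized to have $K(\nu_j,\nu_j)=1$, their quadratic distance is $2(1-\rho)$.

COROLLARY 1. *There are priors $G$ on $\Theta_0$ and $F$ on $\Theta_1$ with*

$$1+\chi^2(P_F,P_G)\le\rho^{-2},\qquad A(P_F,P_G)\ge\rho.$$

*Consequently, every test $\phi$ with level $\alpha\le1/2$ on $\Theta_0$ satisfies*

$$\inf_{\theta\in\Theta_1}E_\theta\phi\le\alpha+\sqrt{\alpha(1-\alpha)(\rho^{-2}-1)}.$$

PROOF. Normalize both measures. Let $\nu_0$ generate $G$, with scaling function $U_0$, and put $dF=U_0\,d\nu_1/\rho$. Then $F$ is a probability measure and $K_G(F,F)=\rho^{-2}$, so Theorem 1 gives the first bound. If $L=dP_F/dP_G$, Jensen's inequality gives $A(P_F,P_G)=E_FL^{-1/2}\ge(E_FL)^{-1/2}\ge\rho$. Finally,

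$$(E_F\phi-E_G\phi)^2\le\chi^2(P_F,P_G)\operatorname{Var}_G(\phi),$$

where $E_G\phi\le\alpha$ and $\operatorname{Var}_G(\phi)\le\alpha(1-\alpha)$. □

Thus a composite null calls for three integrals of the type (1.1), where a simple null called for one.

4.2. *Estimation of functionals.* Let $T$ be a function on $\Theta_0$ with values in a separable Hilbert space. For a nonzero finite positive measure $\nu$ on $\Theta_0$, put

$$\mathcal E_\nu(T)=\frac{\iint\|T(s)-T(t)\|^2K(s,t)\,d\nu(s)\,d\nu(t)}{2\iint K(s,t)\,d\nu(s)\,d\nu(t)}.$$

THEOREM 3. *Let $G$ be generated by the normalized version of $\nu$, and suppose that $\int\|T\|^2dG<\infty$. In either model, every estimator $\hat T$ satisfies*

$$\sup_{\theta\in\Theta_0}E_\theta\|\hat T-T(\theta)\|^2\ \ge\ \int E_\theta\|\hat T-T(\theta)\|^2\,dG(\theta)\ \ge\ \mathcal E_\nu(T).$$

PROOF. Assume that $K(\nu,\nu)=1$, and first let $T$ be real and bounded. Draw $\theta$ from $G$ and put $\phi=E[T(\theta)\mid X]$. With $d\sigma=T\,d\nu$, the integral on the left of (3.2) is $E[T(\theta)\phi(X)]=E_G\phi^2$. Hence

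$$(4.2)\qquad E_G\phi^2\le\iint T(s)T(t)K(s,t)\,d\nu(s)\,d\nu(t).$$

The Bayes risk is $\int T^2dG-E_G\phi^2$. Both margins of $K\,d\nu\,d\nu$ are $G$, so (4.2) shows that this risk is at least $\mathcal E_\nu(T)$. Both quantities are continuous in $T\in L_2(G)$, which removes the boundedness assumption. For vector $T$, sum over coordinates. □

Inequality (4.2) has a spectral meaning. Suppose that $K_G$ is Hilbert–Schmidt under the baseline measure $G$. By the min–max principle, the $j$th squared canonical correlation between $\theta$ and the data is at most the $j$th eigenvalue of the centered kernel $K_G-1$.

4.3. *The classical bounds.* Different choices of $\nu$ give the familiar types of lower bound [Tsybakov (2009)].

*Two points.* For $\nu=\delta_s+\delta_t$,

$$\mathcal E_\nu(T)=\frac{\|T(s)-T(t)\|^2}{2}\cdot\frac{K(s,t)}{1+K(s,t)}.$$

This is a bound of Le Cam's type. In the normal model with $T(\theta)=\theta$, the quantity $\mathcal E_\nu$ is additive over products of measures, so products of two-point measures give a bound of Assouad's type.

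*Many points.* Take $N$ points with pairwise $D\le\Delta$ whose values of $T$ are at least $\delta$ apart. Counting measure gives a bound of Fano's type,

$$\mathcal E_\nu(T)\ge\frac{\delta^2}{2}\cdot\frac{(N-1)e^{-\Delta/2}}{1+(N-1)e^{-\Delta/2}}.$$

*Smooth priors.* For a normal mean on the line and $\nu=N(0,\tau^2)$, we get $\mathcal E_\nu=\tau^2/(2\tau^2+1)$. This tends to one half of the information bound.

*Nonsmooth functionals.* Consider $T(\theta)=d^{-1}\sum|\theta_i|$ in the normal model on $\mathbb R^d$. Its minimax risk has order $1/\log d$ [Cai and Low (2011)]. The lower bound is normally proved by moment matching, but it also follows from Theorem 3.

Let $\kappa$ be an even Schwartz function whose Fourier transform satisfies $0\le\hat\kappa\le1$ and equals 1 on $[-1,1]$. Then

$$b=\int|x|\kappa(x)\,dx=\frac1\pi\int\frac{1-\hat\kappa(\xi)}{\xi^2}\,d\xi>0.$$

The measures $\delta_0+\kappa_-\,dx$ and $\kappa_+\,dx$ have a common mass $M\ge1$. Let $\lambda_0$ and $\lambda_1$ be their images under $x\mapsto hx$, where $h=(2\log d)^{-1/2}$. In one dimension,

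$$d_K(\lambda_0,\lambda_1)=E|\hat\kappa(hZ)-1|^2\le P(|Z|>1/h)\le1/d,$$

while $K(\lambda_j,\lambda_j)\to M^2$. For large $d$, the normalized $d$-fold products $\nu_0,\nu_1$ therefore have $\rho\ge(1-1/d)^d\ge1/4$.

Under the probability measure $K(s,t)\,d\nu_0(s)\,d\nu_1(t)/\rho$, the pairs $(s_i,t_i)$ are independent and identically distributed. By dominated convergence, $T(t)-T(s)$ has mean $h(b/M+o(1))$. Take $\nu=\nu_0+\nu_1$, retain the cross terms in the numerator, and apply Jensen's inequality. The result is

$$\mathcal E_\nu(T)\ge\frac{(b/M+o(1))^2}{32\log d}.$$

4.4. *Kullback–Leibler distance.* Define the entropic transport cost

$$\mathrm{OT}(F,G)=\inf_\gamma\Big\{\frac12\int D\,d\gamma+\mathrm{KL}(\gamma,G\times F)\Big\},$$

where $\gamma$ ranges over couplings of $G$ and $F$. The Sinkhorn divergence [see Feydy et al. (2019)] is

$$S(F,G)=\mathrm{OT}(F,G)-\tfrac12\mathrm{OT}(F,F)-\tfrac12\mathrm{OT}(G,G).$$

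THEOREM 4. *In either model, let $F$ and $G$ be carried by a set on which $D$ is bounded, with $G(\Theta_0)=1$. Then*

$$\mathrm{KL}(P_F,P_G)\le2S(F,G).$$

PROOF. By Proposition 1, let $\nu_0$ and $\nu_1$ generate $G$ and $F$, with scaling functions $U_0$ and $U_1$. Their logarithms are bounded on the given set. Put $d\Gamma=K\,d\nu_0\,d\nu_1/\rho$. For any coupling $\gamma$,

$$\mathrm{KL}(\gamma,\Gamma)=\frac12\int D\,d\gamma+\mathrm{KL}(\gamma,G\times F)+\int\log U_0\,dG+\int\log U_1\,dF+\log\rho.$$

When the two measures coincide, $\Gamma$ is itself a coupling. This shows that $\mathrm{OT}(G,G)=-2\int\log U_0\,dG$, and likewise for $F$. Hence $\inf_\gamma\mathrm{KL}(\gamma,\Gamma)=S(F,G)+\log\rho$.

The second margin of $\Gamma$ is $d\tilde F=U_0\,d\nu_1/\rho$. Data processing gives

$$\mathrm{KL}(P_F,P_{\tilde F})\le\mathrm{KL}(F,\tilde F)\le S(F,G)+\log\rho.$$

Let $L=dP_{\tilde F}/dP_G$. The proof of Corollary 1 shows that $E_{\tilde F}L\le\rho^{-2}$. The variational inequality for relative entropy now yields

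$$\begin{aligned}\mathrm{KL}(P_F,P_G)&=\mathrm{KL}(P_F,P_{\tilde F})+E_F\log L\\&\le2\,\mathrm{KL}(P_F,P_{\tilde F})+\log E_{\tilde F}L\le2S(F,G).\qquad\square\end{aligned}$$

The familiar convexity bound in the normal model is one half of the squared Wasserstein distance. It misses the cancellation produced by mixing. For $G=\delta_0$ and $F$ uniform on $\{-a,a\}^d$, it gives $da^2/2$, whereas $2S=d\log\cosh(a^2)\le da^4/2$.

**5. Sharpness and invariant models.** In the normal model, write $P^{(\tau)}$ for the distributions obtained with noise variance $1/\tau$. This corresponds to multiplying the sample size by $\tau$.

5.1. *Normal priors.*

PROPOSITION 2. *If $G$ is a normal distribution on $\mathbb R^d$, then for every $F$,*

$$\chi^2(P_F,P_G)\le d_{K_G}(F,G)\le\chi^2(P_F^{(2)},P_G^{(2)}).$$

PROOF. Let $d=1$ and $G=N(0,v)$ with $v>0$. Define $w\in(0,1)$ by $v=w/(1-w^2)$, and take $\nu$ proportional to $N(0,w/(1-w))$. Then $K\,d\nu\,d\nu$ is bivariate normal with margins $G$ and correlation $w$. Its density relative to $G\times G$ is $K_G$.

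The Pearson distance at noise variance $1/\tau$ is the quadratic distance with kernel $\int p_s^{(\tau)}p_t^{(\tau)}/p_G^{(\tau)}$, where $p$ denotes densities. This kernel is the density, relative to $G\times G$, of two conditionally independent posterior draws. These are bivariate normal with correlation $\tau v/(1+\tau v)$, which equals $w$ when $\tau=1+w$. The two continuous kernels then coincide. For $v=0$ they coincide at $\tau=1$.

In $\mathbb R^d$, translate and apply this along the principal axes of $G$. It follows that $d_{K_G}(F,G)$ is the Pearson distance for a noise covariance between $I/2$ and $I$. Data processing completes the proof. □

By Mehler's formula, the centered kernel in one dimension has eigenvalues $w,w^2,\ldots$. Its spectral degrees of freedom, in the sense of Lindsay et al. (2008), are $(1+w)/(1-w)$.

5.2. *Group orbits.* In either model, let a compact group $H$ act on $\Theta$, preserving $D$ and $\Theta_0$. Using Haar probability measure, put

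$$J(s,t)=\int_HK(s,ht)\,dh.$$

Take $\nu_0$ and $\nu_1$ uniform on the orbits of $s\in\Theta_0$ and $t$. The scaling function is constant on each orbit, so the priors $G$ and $F$ of Corollary 1 are uniform as well. We obtain

$$(5.1)\qquad1+\chi^2(P_F,P_G)\le\rho^{-2}=\frac{J(s,s)\,J(t,t)}{J(s,t)^2}.$$

For permutations of the coordinates of a normal mean, the right side is a ratio of permanents. For abelian groups there is a converse.

THEOREM 5. *In the normal model on $\mathbb R^d$, let $H$ be a compact abelian group of orthogonal matrices, and let $G$ be uniform on $Hs$.*

(a) *For $T\in L_2(G)$, let $r_\tau(T)$ be the Bayes risk at noise variance $1/\tau$. Then*

$$r_4(T)\le\mathcal E_G(T)\le r_1(T).$$

(b) *Let $t=gs$, where $g$ is orthogonal and commutes with $H$, and let $F$ be uniform on $Ht$. With $\rho$ as in* (5.1),

$$A(P_F^{(4)},P_G^{(4)})\le\rho\le A(P_F,P_G).$$

PROOF. The right-hand inequalities are Theorem 3 and Corollary 1. For the others, use the square root kernel $k(\theta,x)=(2/\pi)^{d/4}e^{-\|x-\theta\|^2}$. The product $k(\theta,x)k(\theta',x)$ is $K(\theta,\theta')$ times the $N((\theta+\theta')/2,I/4)$ density.

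Given $Y=\theta+Z/2$, independently draw $h\in H$ with density proportional to $K(s,hs)$, and draw a standard normal vector $Z'$. The matrix $B=(I+h)/2$ is a contraction, so we can form

$$W=BY+\tfrac12(I-BB^T)^{1/2}Z'.$$

This randomization does not depend on $\theta$. Given $\theta$ and $\theta'=h\theta$, the variable $W$ is $N((\theta+\theta')/2,I/4)$.

By commutativity, $K(\theta,h\theta)=K(s,hs)$ for every $\theta$ in either orbit. Let $\theta$ be uniform on one orbit, and let $\nu_j$ be the uniform measure on that orbit with $K(\nu_j,\nu_j)=1$. Then $(\theta,\theta')$ has law $K\,d\nu_j\,d\nu_j$, and $(\theta,\theta',W)$ has law

$$k(\theta,x)\,k(\theta',x)\,d\nu_j(\theta)\,d\nu_j(\theta')\,dx.$$

Given $W$, the variables $\theta$ and $\theta'$ are thus independent and identically distributed. Under $G$, the Bayes risk based on $W$ is $E\|T(\theta)-T(\theta')\|^2/2=\mathcal E_G(T)$. This proves (a).

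The density of $W$ is $u_j^2$, where $u_j(x)=\int k(\theta,x)\,d\nu_j(\theta)$. The two laws of $W$ have affinity $\int u_0u_1=\rho$. Randomization cannot decrease affinity, which proves (b). □

In multireference alignment, $H$ is the group of cyclic shifts. Any two signals with the same power spectrum satisfy the condition in (b). Their affinity is therefore determined by (5.1), up to a factor of four in noise variance, in every dimension and at every noise level.

5.3. *Two examples.* In both examples the coordinates are strongly dependent under each prior, and the group may be nonabelian.

5.3.1. *The spectrum of a noisy matrix.* Apply the normal model to the $m\times m$ Hermitian matrices, with inner product $\operatorname{tr}(st)$. The noise has operator norm about $2\sqrt m$. A hypothesis about eigenvalues is a union of orbits under unitary conjugation. Moment matching for the related problem of singular values was developed by Thépaut and Verzelen (2024). Formula (5.1) gives a direct bound for full-rank signals whose size is a fixed fraction of the noise.

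PROPOSITION 3. *Let $m>5$. Suppose that $s$ and $t$ have operator norm at most $\sqrt m/11$, and that $\operatorname{tr}(s^j)=\operatorname{tr}(t^j)$ for $1\le j\le\lceil2\log_2m\rceil$. Then $\rho^2\ge1-5/m$. The total variation distance between the two orbit mixtures is at most $\sqrt{5/m}$.*

PROOF. See Appendix. □

5.3.2. *Synchronization.* Let $H$ be a compact group of $N\times N$ orthogonal matrices. Attach independent Haar elements $h_x$ to the vertices of a finite connected graph, possibly with multiple edges. On each edge $e=(x,y)$ we observe

$$X_e=\sqrt{\beta_e}\,h_xh_y^T+Z_e,\qquad\beta_e>0.$$

The information about the relative position of vertices $u$ and $v$ is measured by

$$Q_\beta(u,v)=N^{-1}E\big\|E[h_uh_v^T\mid X]\big\|^2,$$

with the Frobenius norm. Let $C_\beta(u,v)$ be the mean of $N^{-1}\operatorname{tr}(g_ug_v^T)$ in the ferromagnetic spin model whose density, relative to product Haar measure, is proportional to

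$$\exp\Big\{\sum_{e=(x,y)}\beta_e\operatorname{tr}(g_xg_y^T)\Big\}.$$

PROPOSITION 4. *If $p,p'$ are independent draws from any distribution on self-avoiding paths from $u$ to $v$, then*

$$\Big(E\prod_{e\in p\cap p'}(1+N/\beta_e)\Big)^{-1}\le Q_\beta(u,v)\le C_\beta(u,v).$$

*If $H$ is abelian, then also $C_\beta(u,v)\le Q_{4\beta}(u,v)$.*

PROOF. Let $\nu$ be the image of product Haar measure, and put $T=h_uh_v^T$. For a pair $(h,h')$ weighted by $K$, the variables $g_x=h_x^Th'_x$ have the ferromagnetic law, and $\langle T(h),T(h')\rangle=\operatorname{tr}(g_ug_v^T)$. Thus $\mathcal E_\nu(T)=N(1-C_\beta)$, while the Bayes risk is $N(1-Q_\beta)$. Theorems 3 and 5(a) give the two comparisons. The path bound uses the estimator of Abbe et al. (2018) and is verified in the Appendix. □

Synchronization is therefore impossible wherever the ferromagnet is disordered. The comparison can also be read in the other direction. On $\mathbb Z^d$, $d\ge3$, Benjamini, Pemantle and Peres (1998) construct random infinite self-avoiding paths from the origin with $P(|p\cap p'|\ge k)\le Ce^{-ck}$ for some $c,C>0$. Take $u$ to be the origin, contract the boundary of a box to the vertex $v$, and stop the paths there. If all $\beta_e\ge\beta$ and $\beta/N$ is large, Proposition 4 gives magnetization at least $1-C'N/\beta$, uniformly in the box and in the group.

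This proof of symmetry breaking does not use the reflection positivity of Fröhlich, Simon and Spencer (1976). Garban and Spencer (2022) used these paths for models with Nishimori disorder. For the circle group they removed the disorder by an inequality of Messager, Miracle-Solé and Pfister (1978). The comparison $Q_\beta\le C_\beta$ plays that role for every compact matrix group.

**6. Final comments.** Quadratic distances are usually studied as test statistics, with a kernel on the sample space. Placed on the parameter space, they also limit what any statistic can achieve. The dependence of the kernel on $G$ is essential, since the scaling is what removes the exponential factor from earlier mixture bounds.

The principal question left open is completeness. Suppose that, in the normal model, $\rho$ is small for every pair of measures on $\Theta_0$ and $\Theta_1$. Must there be a good test once the sample size is multiplied by a universal constant? Proposition 2 and Theorem 5 give converses for particular priors. The proof of Theorem 5 depends on a randomization that is free of $\theta$, and we do not have one in general. A positive answer would reduce composite testing to the computation of a single angle.

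A second limitation is the lower envelope in the sampling model. The distance $D$ is conservative when the null densities differ greatly in size. The bounds remain valid on any part of the null, so one may choose a part on which the densities are comparable.

## APPENDIX: PROOFS

### A.1. Proof of Proposition 1.

Let $c>0$ be a lower bound for $K$ on the given set. For bounded functions $f$ on that set, define

$$\Lambda f(t)=-\log\int K(s,t)e^{f(s)}\,dG(s).$$

Then $\Lambda f(t)-\Lambda g(t)=-\int_0^1\int(f-g)\,d\pi_{t,r}\,dr$, where $\pi_{t,r}$ is the probability measure proportional to $K(\cdot,t)e^{g+r(f-g)}dG$. Since $c\le K\le1$, each $\pi_{t,r}$ dominates $c$ times a probability measure that does not depend on $t$. Therefore

$$\operatorname{osc}(\Lambda f-\Lambda g)\le(1-c)\operatorname{osc}(f-g).$$

The contraction theorem on bounded functions modulo constants gives an $f$ with $\Lambda f=f+a$ for a constant $a$. Replacing $f$ by $f+a/2$, we have $\Lambda f=f$. The measure $d\nu=e^f\,dG$ then has $U=e^{-f}$ on the set, and so $U\,d\nu=dG$. □

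### A.2. Proof of Lemma 1 in the remaining cases.

Consider the sampling model. Partition the $i$th sample space into finitely many cells $A_{ij}$ of positive measure, and first suppose that

$$\phi=\sum_{j_1,\ldots,j_n}c(j_1,\ldots,j_n)\prod_i\mathbb I[X_i\in A_{ij_i}].$$

Put $p_{ij}(\theta)=P_\theta(X_i\in A_{ij})$, $\omega_{ij}=\int_{A_{ij}}w_i\,d\mu_i$ and $\bar\omega_i=\sum_j\omega_{ij}$. Introduce a finite-dimensional normal observation

$$V_{ij}=\xi_{ij}(\theta)+Z_{ij},\qquad\xi_{ij}(\theta)=p_{ij}(\theta)/\sqrt{\omega_{ij}},$$

and define

$$Y_{ij}=\sqrt{\omega_{ij}}\,V_{ij}-\frac{\omega_{ij}}{\bar\omega_i}\Big(\sum_l\sqrt{\omega_{il}}\,V_{il}-1\Big),\qquad\tilde\phi=\sum c(j_1,\ldots,j_n)\prod_iY_{ij_i}.$$

The vectors $Y_i$ are independent, with means $p_i(\theta)$ and covariances $\Sigma_i=\operatorname{diag}(\omega_i)-\omega_i\omega_i^T/\bar\omega_i$. Hence $E_\theta\tilde\phi=E_\theta\phi$ for every $\theta$.

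For $\theta\in\Theta_0$ we have $\omega_{ij}\le p_{ij}$, and so

$$x^T\Sigma_ix=\min_a\sum_j\omega_{ij}(x_j-a)^2\le\min_a\sum_jp_{ij}(x_j-a)^2=x^T\big(\operatorname{diag}(p_i)-p_ip_i^T\big)x.$$

Thus $E[Y_iY_i^T]\le\operatorname{diag}(p_i)$ in the NND order. Taking tensor products gives $E_\theta\tilde\phi^2\le E_\theta\phi^2$ on $\Theta_0$.

The numbers $\xi_{ij}(s)-\xi_{ij}(t)$ are the coefficients of $(f_{i,s}-f_{i,t})/\sqrt{w_i}$ along the orthonormal functions $\mathbb I_{A_{ij}}\sqrt{w_i/\omega_{ij}}$. It follows that $D(s,t)-\|\xi(s)-\xi(t)\|^2$ is a squared Hilbert distance. We may therefore write

$$K(s,t)=e^{-\|\xi(s)-\xi(t)\|^2/2}\,\langle\zeta_s,\zeta_t\rangle$$

for some unit vectors $\zeta_s$.

Apply Theorem 2 to the polynomial $\tilde\phi$ in $V$. The vectors $\psi_{\xi(s)}\otimes\zeta_s$ and $\eta_{\xi(s)}\otimes\zeta_s$ satisfy (3.1) with the full kernel $K$. Here $m(t)=E_t\phi$ on $\Theta$, and $R(s,s')\le(E_s\phi^2+E_{s'}\phi^2)/2$ on $\Theta_0$. These are the only properties used in Section 3.2, so (3.2) holds for $\phi$.

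Such step functions are dense in $L_2$ of the finite measure $\int P_\theta\,d(\nu+|\sigma|)$. Both sides of (3.2) are continuous in that norm, because $K\le1$. This proves the lemma for all bounded $\phi$.

For the normal model on $\ell^2$, take $\phi$ to depend on finitely many coordinates, let $\xi(\theta)$ consist of those coordinates, and use the same factorization and approximation. □

### A.3. Proof of Proposition 3.

Let $a_i$ and $b_i$ be the eigenvalues of $s$ and $t$. When each list has distinct entries, the formula of Harish-Chandra (1957) and Itzykson and Zuber (1980) states that

$$\int e^{\operatorname{tr}(shth^*)}\,dh=c_m\frac{\det(e^{a_ib_j})}{\prod_{i<j}(a_j-a_i)(b_j-b_i)},$$

where $c_m$ depends only on $m$. Consequently,

$$\rho^2=\frac{\det(e^{a_ib_j})^2}{\det(e^{a_ia_j})\det(e^{b_ib_j})}.$$

Consider the space of entire functions with $\|f\|^2=\pi^{-1}\int_{\mathbb C}|f(z)|^2e^{-|z|^2}<\infty$. In this space $\langle f,e^{az}\rangle=f(a)$ for real $a$, and $|f(z)|\le e^{|z|^2/2}\|f\|$. The last display says that $\rho$ is the product of the cosines of the principal angles between $V_a=\operatorname{span}\{e^{a_iz}\}$ and $V_b$.

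For repeated eigenvalues, define $V_a$ through divided differences of $a\mapsto e^{az}$. The statement about angles persists by continuity. In all cases $V_a^\perp$ consists of the functions in the space that are divisible by $q_a(z)=\prod_i(z-a_i)$.

Let $f=q_ag\in V_a^\perp$ have norm one, and put $\tilde f=q_bg$. Write $r=\sqrt m/11$ and $k=\lceil2\log_2m\rceil$. For $|z|\ge2r$, equality of the moments gives

$$\Big|\log\frac{q_b(z)}{q_a(z)}\Big|\le\sum_{j>k}\frac{2m}{j2^j}\le m2^{-k}\le\frac1m.$$

Hence $|f-\tilde f|\le2|f|/m$ in that region.

For $|z|<2r$ we have $|q_a-q_b|\le2(3r)^m$. The maximum principle on the disc of radius $11r=\sqrt m$ gives $|g|\le e^{m/2}(10r)^{-m}$. Therefore

$$|f-\tilde f|\le2(0.3\sqrt e)^m\le2^{1-m}\le1/m$$

there. Combining the two regions, $\tilde f\in V_b^\perp$ and $\|f-\tilde f\|^2\le5/m^2$.

For any unit vector $v\in V_b$, it follows that $|\langle v,f\rangle|^2=|\langle v,f-\tilde f\rangle|^2\le5/m^2$. Every principal angle thus has squared cosine at least $1-5/m^2$, and

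$$\rho^2\ge(1-5/m^2)^m\ge1-5/m.$$

Total variation distance is at most $\sqrt{1-A^2}$, so Corollary 1 gives the last assertion. □

### A.4. The path bound in Proposition 4.

Let $M_p$ be the ordered product of the matrices $X_e/\sqrt{\beta_e}$ along $p$, with a factor transposed when its edge is crossed backward. Let $\phi$ be the average of $M_p$ over the path distribution. The product of the conditional means telescopes, so $E[\phi\mid h]=h_uh_v^T=T$.

Expand

$$M_p=\sum_{B\subset p}M_{p,B}\prod_{e\in B}\beta_e^{-1/2},$$

where $M_{p,B}$ takes the noise matrix on the edges in $B$ and the orthogonal matrix on the others. Terms with different sets $B$ are orthogonal, even for different paths. Since $E[Z_eZ_e^T]=E[Z_e^TZ_e]=NI$, we have $E\|M_{p,B}\|^2=N^{|B|+1}$. Applying the Cauchy–Schwarz inequality to the terms with a common $B\subset p\cap p'$ gives

$$E\|\phi\|^2\le N\,E\prod_{e\in p\cap p'}(1+N/\beta_e).$$

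Finally, $N^2=(E\langle T,\phi\rangle)^2\le NQ_\beta(u,v)\,E\|\phi\|^2$, and the bound follows. □
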